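\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\T}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

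\title[Avoiding singularities in harmonic map flow]{Avoiding finite-time singularities in almost-holomorphic harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Si$ be a closed oriented surface and $N$ a compact K\"ahler manifold with positive holomorphic bisectional curvature. We show that harmonic map flow from an almost-holomorphic map $\Si\to N$ can be kept smooth for all time by a discrete set of jumps of arbitrarily small total size, taken from a fixed finite-dimensional family of smooth deformations. In this sense every finite-time singularity is unstable, whatever the number, degrees and scales of its bubbles. For maps to the unit sphere, the result applies whenever $E<4\pi(|\deg|+2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(\Si,g)$ be a closed oriented surface and $(N,h)$ a closed, connected Riemannian manifold. \emph{Harmonic map flow},
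\begin{equation}\label{hm}
\p_tu=\T(u)=\operatorname{tr}_g\nabla du,
\end{equation}
decreases the energy $E(u)=\frac12\int|du|^2$ by deforming $u:\Si\to N$ within its homotopy class. Struwe \cite{Struwe} proved that a solution stays smooth unless energy concentrates at a point. Chang, Ding and Ye \cite{CDY} showed that this can happen in finite time for maps to $S^2$. Harmonic spheres, or \emph{bubbles}, then split off. Struwe's weak solution discards them, and in general leaves the homotopy class.

The examples of \cite{CDY} are rotationally symmetric. Within that symmetry class there is a stable blowup regime, at energies arbitrarily close to that of one bubble \cite{RS}. Without symmetry, blowup is believed to be unstable. This was conjectured by Rapha\"el and Schweyer \cite{RS}, following work of Merle, Rapha\"el and Rodnianski \cite{MRR} on Schr\"odinger maps. Van den Berg and Williams \cite{BW} gave formal and numerical evidence: a bubble that is slightly out of alignment does not collapse, but turns through an angle $\pi$ and grows again. The limiting picture is Topping's reverse bubbling \cite{Top02}.

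D\'avila, del Pino and Wei \cite{DPW} constructed singular solutions without symmetry. They showed that their one-point blowup persists along a hypersurface of initial data, and continued their solutions by reverse bubbling. More recently, Xiang \cite{Xiang} prevented blowup for certain symmetric data by a boundary control whose size depends on the data. All of these results concern simple bubbles, in solutions that are either symmetric or specially constructed.

Arbitrary singularities become accessible when $N$ is K\"ahler, so that $E=E_\p+E_{\bp}$. Song and Waldron \cite{SW} assumed that $N$ has nonnegative holomorphic bisectional curvature and that $E_{\bp}$ is small. They proved that $\bp u$ stays bounded, that the bubbles at a singular time $T$ lie within distance $O(T-t)$ of the singular point, and that the limit map is H\"older continuous, with no necks. He, Li and Song \cite{HLS} have improved the rate and the regularity, and made the smallness condition explicit. These papers describe the singularities. Our question is whether they can be avoided.

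\subsection{Main results}

Let $N$ be compact K\"ahler with positive holomorphic bisectional curvature. By Mori \cite{Mori} and Siu--Yau \cite{SY}, we may identify $N$ with $\C\mathbb P^n$ as a complex manifold. Thus $SU(n+1)$ acts transitively by biholomorphisms, which need not be isometries. Fix a smooth embedding $\Si\subset\R^{m}$, and let $\cV$ be the space of restrictions to $\Si$ of affine maps $\R^m\to\mathfrak{su}(n+1)$. This space is finite-dimensional, so any norm $|\cdot|$ on it controls every $C^k$ norm.

\begin{defn}
A \emph{jump} replaces a map $u$ by $x\mapsto e^{\Xi(x)}u(x)$, where $\Xi\in\cV$. A \emph{piecewise flow} is a smooth solution of (\ref{hm}) interrupted by jumps $\Xi_i$, finitely many in each compact time interval. Its \emph{cost} is $\sum_i|\Xi_i|$.
\end{defn}

A piecewise flow remains in one homotopy class. Let $\delta_*$ be the infimum of $E_{\bp}$ over all non-holomorphic harmonic maps $S^2\to N$. By \cite{HLS}, we have $\delta_*\ge4\pi/\max H_N$, where $H_N$ is the holomorphic sectional curvature. If $n=1$, harmonic spheres are holomorphic or anti-holomorphic \cite{EW}, and $\delta_*$ is the area of $N$.

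\begin{thm}\label{thm:main}
Let $N$ be a compact K\"ahler manifold with positive holomorphic bisectional curvature, and let $u_0:\Si\to N$ be smooth, with $E_{\bp}(u_0)<\delta_*$. For every $\eps>0$ there is a piecewise flow starting from $u_0$, of cost less than $\eps$, which is defined for all $0\le t<\infty$.
\end{thm}

Nothing is assumed about the singularities of the unperturbed solution. There may be several bubbles at a point, of any degrees, collapsing at any rates. The jumps can also be replaced by a smooth forcing term, which we state for the round sphere.

\begin{cor}\label{cor:sphere}
Let $u_0:\Si\to S^2\subset\R^3$ be smooth, with $E(u_0)<4\pi(|\deg u_0|+2)$, and let $\eps>0$. There is a smooth function $f:\Si\times[0,\infty)\to\R^3$, with $f(\cdot,t)\in\cV$ and $\int_0^\infty|f(\cdot,t)|\,dt<\eps$, such that
\[
\p_tu=\Delta u+|du|^2u+f\times u,\qquad u(0)=u_0,
\]
has a smooth solution for all time.
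\end{cor}

Some hypothesis on $N$ is necessary. For a general target, let a jump mean $u\mapsto\Psi(x,u(x))$, where $\Psi:\Si\times N\to N$ is smooth, and let its cost be the $C^1$ distance from $\Psi$ to the projection.

\begin{prop}\label{prop:stable}
Let $N$ be a compact K\"ahler manifold that contains a rational curve, and also a point lying on no rational curve. There are smooth maps $u_0$ with $E_{\bp}(u_0)$ arbitrarily small, for each of which no piecewise flow of sufficiently small cost exists on $[0,1]$.
\end{prop}

The blowup of an abelian surface at a point is such a target.

Theorem \ref{thm:main} does not settle the conjecture that generic \emph{initial data} give a smooth solution, because our perturbations are made at positive times. Colding and Minicozzi \cite{CM} first treated generic singularities of mean curvature flow in this piecewise sense, and we have borrowed the notion from them. We also leave open the cases of semidefinite curvature and of $E_{\bp}\ge\delta_*$.

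\subsection{Outline of proof}

To a cluster of bubbles we attach a vector $p\in\C^n$, its total \emph{residue}. For a single bubble, $p$ is a multiple of the complex scale parameter used in \cite{BW,DPW}. The cluster acts on $\bp u$ as a small absorbing hole, and a conservation law (\S\ref{sec:basic}) transfers what is absorbed to $p$.

Near a collapse, either $\bp u$ is approximately a nonzero constant $c$ on each small parabolic scale, or it vanishes at a definite rate (\S\ref{sec:expansion}). In the first case we prove that the cluster can collapse after time $r^2$ only if
\[
p\approx-\frac{2\pi r^2}{\log(1/r)}\,c
\]
(\S\ref{sec:motion}). The main difficulty is to exclude bubbles that stay too small to absorb anything. A jump that slightly rotates $c$ violates this condition, and so gains a definite amount of time at arbitrarily small cost.

In the second case, a jump of size $\sigma/K$ restores the first case for a time $\sigma$, with $K$ as large as we wish. To keep these costs from accumulating, we apply the argument to flows that nearly maximize $(\text{lifespan})-K(\text{cost})$ (\S\ref{sec:main}). Only the collapse of the whole cluster is prevented in this way. Partial collapses are handled by an induction on the amount of concentration (\S\ref{sec:concentration}).

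\section{Basic identities}\label{sec:basic}

Until \S\ref{ss:proof}, all flows have small cost and satisfy
\[
E(u)\le E_0,\qquad|\bp u|\le M,
\]
where $M\ge1$. Constants $C$ may depend on these bounds, on the geometries, and on the radius $\rho$ fixed in \S\ref{sec:concentration}. We write $\nu(J)$, or just $\nu$, for the cost of the jumps in a time interval $J$. At a jump time, $u(t)$ is the value after the jump, and estimates apply to both one-sided values.

\subsection{Split Bochner formula}

Let $z$ be a conformal coordinate on a disc $B_\rho$, with $g=e^{2\phi}|dz|^2$ and $\phi(0)=0$. Write $\bp u=\eta\,d\bar z$, where $\eta$ is a section of $u^*T^{1,0}N$. Since $N$ is K\"ahler, (\ref{hm}) gives
\begin{equation}\label{etaeq}
(\p_tu)^{1,0}=4e^{-2\phi}\nabla_z\eta,\qquad
\cP\eta:=\nabla_t\eta-4\nabla_{\bar z}\big(e^{-2\phi}\nabla_z\eta\big)=0.
\end{equation}
Commuting derivatives as in \cite{LY} and \cite[\S2]{SW}, we have $\cP=\nabla_t-\Delta-V$ on $(0,1)$-forms. Here $V$ is a Hermitian curvature term, and positivity of the bisectional curvature gives
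\begin{equation}\label{Vbound}
V\le C_0(1+|\bp u|^2)-C_0^{-1}|\p u|^2,
\end{equation}
with $C_0$ depending only on $\Si$ and $N$. Put
\[
\dd=|\nabla\bp u|^2+(1+|du|^2)|\bp u|^2,
\]
so that $|\p_tu|^2\le C\dd$. Between jumps we obtain
\begin{equation}\label{bochner}
(\p_t-\Delta)|\bp u|^2\le-C^{-1}\dd+C|\bp u|^2.
\end{equation}
By Kato's inequality, we also have, weakly and for any smooth section $\zeta$,
\begin{equation}\label{kato}
(\p_t-\Delta-C)|\bp u-\zeta|\le|\cP\zeta|.
\end{equation}

Since the group acts holomorphically, a jump satisfies
\begin{equation}\label{jump}
\bp(e^\Xi u)=(e^\Xi)_*\big(\bp u+(e^{-\Xi}\bp e^\Xi)\cdot u\big).
\end{equation}
It changes $|\bp u|$ by $O(|\Xi|)(1+|\bp u|)$, and the energy density $e(u)$ by $O(|\Xi|)(1+e(u))$. Hence (\ref{kato}) with $\zeta=0$ gives, for $0\le t-t'\le1$,
\begin{equation}\label{subsol}
|\bp u(t)|\le Ce^{(t-t')\Delta}|\bp u(t')|+C\nu.
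\end{equation}
We shall use the weighted norms
\[
\|f\|_r=r^{-2}\int_{B_\rho}|f|\,e^{-|z|/r}.
\]
By the Gaussian upper bound for the heat kernel, (\ref{subsol}) implies
\begin{equation}\label{supbound}
\sup_{B_r}|\eta(t)|\le C\big(\|\eta(t')\|_r+\nu+r^2\big)\qquad(r^2/2\le t-t'\le2r^2).
\end{equation}

Finally, recall from \cite[\S2]{SW} that $\p_te(u)+|\T|^2=\operatorname{div}\operatorname{div}S$, where the stress-energy tensor satisfies $|S|\le C|du||\bp u|$. For a smooth function $0\le\varphi\le1$ and $t'\le t$, this yields
\begin{equation}\label{localenergy}
\int\varphi\,e(u(t))\le\int\varphi\,e(u(t'))+C\int_{t'}^t\big\||\nabla^2\varphi|\,|\bp u|\big\|_{L^2}\,ds+C\nu.
\end{equation}

\subsection{A conservation law}

Let $F$ be holomorphic normal coordinates at $y_0\in N$. Put $U_i=\{|F|<i\iota\}$, where $\iota>0$ is small and fixed, and extend $F|_{U_4}$ to a smooth map $N\to\C^n$. Then $w=F\circ u$ satisfies
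\[
\p_{\bar z}w=\xi+\mu,\qquad\xi=\p F(\eta),\qquad\mu=\bp F\big(\overline{(\p_zu)^{1,0}}\big).
\]
The term $\mu$ is supported in $Z=\{u\notin U_4\}$. By (\ref{etaeq}) and the Leibniz rule,
\begin{equation}\label{weq}
\p_tw=4e^{-2\phi}\big(\p_z\xi+\p_{\bar z}\xi'+f\big),\qquad|f|\le C\dist(u,y_0)|du||\eta|,
\end{equation}
where $\xi'=\bp F(\bar\eta)$ is bounded and supported in $Z$. Differentiating gives the conservation law
\begin{equation}\label{conservation}
\p_t(\xi+\mu)=4\p_{\bar z}\Big(e^{-2\phi}\big(\p_z\xi+\p_{\bar z}\xi'+f\big)\Big).
\end{equation}

At a jump, $\xi+\mu$ changes by $\p_{\bar z}$ of a function of size $O(|\Xi|)$. Where $u\in U_3$, (\ref{jump}) shows that $\xi$ changes by
\begin{equation}\label{xijump}
\gamma_\Xi+O\big(|\Xi|(|\eta|+|w|+|z|)\big),
\end{equation}
for a constant $\gamma_\Xi\in\C^n$ with $|\gamma_\Xi|\le C|\Xi|$.

Conversely, let $y\in U_1$ and a small $\gamma\in\C^n$ be given. Take $\Xi=\psi\mathsf A$, where $\psi=2\Re z+O(|z|^2)$ is an affine function and $\mathsf A\in\mathfrak{su}(n+1)$ satisfies $dF(\mathsf A\cdot y)=\gamma$. This jump has cost at most $C|\gamma|$ and moves $u$ by $O(|\gamma||z|)$. Where $u\in U_3$, it changes $\xi$ by
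\begin{equation}\label{gammajump}
\gamma+O\big(|\gamma|(\dist(u,y)+|z|)\big).
\end{equation}
We call it the \emph{$\gamma$-jump} based at $y$.

Fix smooth cutoffs $\beta,\beta_0:N\to[0,1]$. We require that $\beta=0$ on $U_3$ and $\beta=1$ off $U_4$, and that $\beta_0=1$ on $U_2$ and $\beta_0=0$ off $U_3$. Define the \emph{residue} and the \emph{size} by
\[
p(t)=\int_{B_\rho}\mu,\qquad a(t)=\|\beta(u(t))\|_{L^2(B_\rho)}.
\]
For a bubble with $w=\lambda/z$ near infinity, we have $p=\pi\lambda$. In general $|Z|\le a^2$, so that $|p|\le\int|\mu|\le Ca$.

The function $\beta_0(u)|\eta|$ has squared gradient at most $C\dd$, and vanishes wherever $\beta(u)>0$. By Trudinger's inequality, the mean of a function over a subset $Z'$ of a disc $B$ differs from its mean over $B$ by at most $C\sqrt{\log(e|B|/|Z'|)}$ times its Dirichlet norm. Therefore, on any disc of radius $R$,
\begin{equation}\label{capacity}
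\fint_{B_R}\beta_0(u)^2|\eta|^2\le C\log\left(\frac{CR}{\|\beta(u)\|_{L^2(B_R)}}\right)\int_{B_R}\dd.
\end{equation}

\subsection{Neck estimate}

\begin{lemma}\label{lem:neck}
There is $\eps_0>0$, depending only on $N$, as follows. Let $\rho_1$ be small, depending on $M$, and suppose that $E(u,B_{\rho_1}\setminus B_\lambda)\le\eps_0$. Then there is a point $y\in N$, the \emph{neck value}, such that for $C\lambda\le|z|\le\rho_1/4$,
\[
\dist(u,y)\le C\Big(\frac\lambda{|z|}+|z|^{0.98}\Big),\qquad|du|\le\frac{C\lambda}{|z|^2}+G,\qquad\|G\|_{L^{100}}\le C.
\]
Here $C$ may depend on $\rho_1$.
\end{lemma}

\begin{proof}
We use Carleman's similarity principle. Write $\eta(z)=\mathsf A(z)\cdot u(z)$, with $\mathsf A(z)\in\mathfrak{sl}(n+1,\C)$ and $|\mathsf A|\le CM$. For small $\rho_1$, a Neumann series for the Cauchy transform solves $\p_{\bar z}\mathsf g=\mathsf A\mathsf g$. The solution is uniformly close to the identity, bounded in $W^{1,100}\subset C^{0.98}$, and has small Dirichlet norm.

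The map $v=\mathsf g^{-1}u$ is then holomorphic, and has energy at most $C\eps_0$ on the annulus. By the small-energy lemma for holomorphic annuli \cite[Lemma 4.7.3]{MS}, it maps $B_{\rho_1/2}\setminus B_{2\lambda}$ into a coordinate ball. Its Laurent expansion gives a point $y'$ with $\dist(v,y')\le C(\lambda/|z|+|z|)$ and $|dv|\le C(\lambda/|z|^2+1)$. Take $y=\mathsf g(0)y'$ and $G=C(1+|d\mathsf g|)$.
\end{proof}

\section{Concentration of energy}\label{sec:concentration}

\subsection{The induction}\label{ss:induction}

We measure concentration at scale $\lambda$ by
\[
Q_\lambda(u)=\iint_{\dist(x,x')<\lambda}e(u)(x)\,e(u)(x')\,dV\,dV.
\]
This decreases whether a cluster of bubbles expands or splits. Fix $E_0$, and consider the following statement.

\medskip
\noindent$\mathbf S(q)$: \emph{For every smooth $v$ with $E(v)<E_0$ and all $b,t_1,\lambda,M>0$, there is a piecewise flow from $v$, of cost less than $b$, on an interval $[0,T]\subset[0,t_1]$, such that}
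\[
T=t_1,\quad\text{or}\quad\sup|\bp u(T)|\ge M,\quad\text{or}\quad Q_\lambda(u(T))\ge q.
\]

\noindent By Struwe's criterion \cite{Struwe}, the flow without jumps shows that $\mathbf S(q_0)$ holds for some $q_0>0$.

\begin{prop}\label{prop:step}
There is $\eps_1>0$, depending only on $\Si$, $N$ and $E_0$, such that $\mathbf S(q)$ implies $\mathbf S(q+\eps_1)$ for all $q\ge q_0$.
\end{prop}

The proof is completed in \S\ref{ss:step}. Put $m_0=q_0/E_0$, and choose $\eps_1$ with $\sqrt{\eps_1}$ much smaller than $\min(\eps_0,m_0)$.

Suppose that $\mathbf S(q)$ holds, but that $\mathbf S(q+\eps_1)$ fails for $v,b,t_1,M$ and $\lambda=\rho_0$. It still fails after decreasing $\rho_0$ and $b$, so we take both as small as needed. Call a piecewise flow from $v$ on a compact interval $[0,T]$ \emph{admissible} if its cost is less than $b$. Every admissible flow satisfies $T<t_1$ and, at all times,
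\begin{equation}\label{standing}
E(u)<E_0,\qquad|\bp u|<M,\qquad Q_{\rho_0}(u)<q+\eps_1.
\end{equation}
By $\mathbf S(q)$, for any $\lambda>0$, every admissible flow can be prolonged at arbitrarily small extra cost to one with $Q_\lambda(u(T))\ge q$.

We say that such a flow is \emph{$\lambda$-collapsed at $x_0$, with mass $m$}, if in addition
\[
E(u(T),B_\lambda(x_0))\ge m.
\]
There is always a point at which this holds with $m=m_0$.

\subsection{Estimate on the energy scale}

Part (a) below is a version of the energy-scale estimate of \cite[\S4]{SW}.

\begin{lemma}\label{lem:scale}
There is $\sigma_0>0$ as follows. Let $u$ be $\lambda$-collapsed at $x_0$ with mass $m\ge m_0/4$, and let $\lambda,s\le\sigma_0$.

\emph{(a)} Suppose that $|\bp u|\le X\le M$ on $B_{C(sM+\lambda)}(x_0)\times[T-s,T]$. Then, for $R=C(sX+\lambda)$,
\[
E(u(T-s),B_R)\ge0.9m,\qquad E(u(T-s),B_{\rho_0/8}\setminus B_R)\le\min(\eps_0,m_0/100).
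\]

\emph{(b)} Suppose that $m\ge m_0/2$. Let $\tilde u$ be an admissible prolongation of $u|_{[0,T-s]}$ to a time $\tilde T\le T-s+\sigma_0$, with $Q_{\tilde\lambda}(\tilde u(\tilde T))\ge q$ and $\tilde\lambda\le\sigma_0$. Then $\tilde u$ is $\tilde\lambda$-collapsed, with mass $m/2$, at a point $\tilde x$. The two balls given by \emph{(a)} at time $T-s$, about $x_0$ and $\tilde x$, intersect.
\end{lemma}

\begin{proof}
Let $e_t$ be the energy measure. Let $\psi(x,x')$ be a smooth cutoff, equal to $1$ for $\dist(x,x')\le\rho_0/2$ and to $0$ for $\dist(x,x')\ge\rho_0$. Let $\chi$ be a cutoff supported in $B_{\rho_0/4}(x_0)$, so that $\psi-\chi\otimes\chi\ge0$.

Applying the identity behind (\ref{localenergy}) in each variable, we see that $\iint(\psi-\chi\otimes\chi)\,de_t\,de_t$ increases by at most $C(\sigma_0+b)\le\eps_1$ in time $\sigma_0$. Also, $\iint\psi\,de_t\,de_t$ is less than $q+\eps_1$ at all times, and is at least $q$ at time $T$. Hence
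\begin{equation}\label{noloss}
\Big(\int\chi\,de_{T-s}\Big)^2\le\Big(\int\chi\,de_T\Big)^2+2\eps_1.
\end{equation}
Furthermore, $Q_{\rho_0}-Q_\lambda\le\eps_1$ at time $T$, which gives $e_T(B_{\rho_0/4}\setminus B_{2\lambda})\le\eps_1/m$. Therefore
\[
e_{T-s}(B_{\rho_0/8})\le e_T(B_{2\lambda})+\eps_1/m+2\sqrt{\eps_1}.
\]
On the other hand, (\ref{localenergy}) with a cutoff at radius $R\ge4\lambda$ gives
\[
e_{T-s}(B_R)\ge e_T(B_{2\lambda})-CsX/R-Cb.
\]
Together these prove (a).

For (b), take $\chi$ supported in $B_{\rho_0/16}$ and equal to $1$ on $B_{\rho_0/32}$. By (a), and by (\ref{noloss}) for $\tilde u$, the measure $\chi\tilde e_{\tilde T}$ has mass $\tilde m\ge0.8m$. Pairs of points at distance at least $\tilde\lambda$ have product measure at most $\eps_1$. So some ball $B_{\tilde\lambda}(\tilde x)$, with $\tilde x\in B_{\rho_0/16}$, has mass at least $\tilde m-\eps_1/\tilde m\ge m/2$. The ball about $\tilde x$ given by (a) carries too much energy to lie in $B_{\rho_0/8}\setminus B_R$.
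\end{proof}

Center the coordinate $z$ at $x_0$. By Lemma \ref{lem:scale}(a), Lemma \ref{lem:neck} applies to $u(T-s)$, with inner radius $C(sX+\lambda)$. We now fix $\rho\ll\rho_0$ so small that the term $C|z|^{0.98}$ there is less than $\iota/10$ on $B_\rho$.

The neck values $y(t)$ satisfy
\begin{equation}\label{neckvalue}
\dist(y(t),y(t'))\le C(r^{0.98}+\nu)\qquad(T-r^2\le t,t'\le T,\ \lambda\le r^2).
\end{equation}
Indeed, $u$ is within $Cr^{0.98}$ of $y(t)$ on $B_{2r}\setminus B_r$. Testing (\ref{bochner}) with a cutoff gives $\int_{t'}^t\int_{B_{2r}}|\p_tu|^2\le Cr^2$, so the mean displacement of $u$ on this annulus is $O(r+\nu)$.

If the neck values lie in $U_{1/2}$, then
\begin{equation}\label{apositive}
a(t)>0\ \text{ for $t\le T$ near $T$},\qquad a(T)\le C\lambda.
\end{equation}
The second claim is clear. If $a(t)=0$, then $\p_{\bar z}w$ is bounded on $B_\rho$, so $du(t)$ is bounded in $L^{100}(B_{\rho/2})$. This contradicts the lower bound in Lemma \ref{lem:scale}(a).

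\begin{defn}\label{def:controlled}
Translate the final time to $0$, and let $r\le X\le CM$. A flow is \emph{controlled at scale $r$, with bound $X$}, if the following hold for $-r^2\le t\le0$:
\begin{enumerate}
\item[(i)] $\nu((-r^2,0])\le r^2$, $|d\phi(0)|\le X$, and $|\eta|\le X(1+|z|/r)$ on $B_\rho$;
\item[(ii)] for $Cr^2X\le|z|\le\rho$, we have $u\in U_1$ and
\[
|w|\le C\Big(X+\frac{r^2X}{|z|}+|z|^{0.98}\Big),\qquad|du|\le\frac{Cr^2X}{|z|^2}+G,\qquad\|G(t)\|_{L^{100}}\le C.
\]
\end{enumerate}
We call the disc $|z|<Cr^2X$ the \emph{hole}.
\end{defn}

By the preceding discussion, a $\lambda$-collapsed flow satisfying (i) also satisfies (ii), provided that $\lambda\le r^2X$ and the neck values obey $|F(y(t))|\le\min(X,\iota/2)$. Only the bound on $\nu$ and the condition $y(t)\in U_{1/2}$ need to be checked when $X=CM$.

\section{Expansion near a collapse}\label{sec:expansion}

\subsection{Linear approximation}

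Write $L=\log(1/r)$. We compare $\xi$ with $\C^n$-valued caloric polynomials
\begin{equation}\label{poly}
P=c+H(z)+\omega\big(t+|z|^2/4\big),
\end{equation}
where $H$ is harmonic, of degree at most $2$, with $H(0)=0$. Put $|H|_r=r|dH(0)|+r^2|d^2H|$. Then $\|P(-r^2)\|_r$ is comparable to $|c|+|H|_r+r^2|\omega|$.

The point of the next lemma is that the hole affects $\xi$ only through $c$ and $\omega$, up to a very small error, and then with a factor $1/L$.

\begin{lemma}\label{lem:linear}
There is $\theta\in(0,1/10]$ as follows. Let $u$ be controlled at a sufficiently small scale $r$, with bound $X$. Let $P$ be as in (\ref{poly}), and put
\[
\cE=\|(\xi-P)(-r^2)\|_r,\qquad\cN=\frac{|c|+r^2|\omega|+\nu}L+r^{9/10}X^2.
\]
Assume $\cE\le CX$, and let $\gamma(t)$ be the sum of the $\gamma_\Xi$ over the jumps in $(-r^2,t]$. Then, for $-r^2<t\le0$ and $r^{3/2}\le R\le r$,
\begin{gather}
\|(\xi-P-\gamma)(t)\|_r\le C(\cE+\cN),\label{lin1}\\
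\fint_{B_R}|\xi-P-\gamma|(t)\le C\Big(\frac{r^2}{t+r^2}(\cE+\cN)+\cN\log\frac{er}R+\nu\Big).\label{lin2}
\end{gather}
Moreover, there is a polynomial $P'$ of the same form with
\begin{equation}\label{lin3}
\|(\xi-P')(-\theta^2r^2)\|_{\theta r}\le\theta^{5/2}\cE+C\cN.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=r^2X$, $R_1=r^{-0.01}\lambda$ and $R_2=r^{-0.02}\lambda$. Let $\ell$ be a logarithmic cutoff, equal to $0$ on $B_{R_1}$ and to $1$ off $B_{R_2}$, with
\[
|d\ell|+|z||d^2\ell|\le\frac C{L|z|},\qquad\int|\Delta\ell|\le\frac CL.
\]
Let $\zeta$ be the section whose components in the chart are $\ell(P+\gamma)$, cut off near $|z|=\rho$. This last cutoff produces only exponentially small errors, which we omit.

The Christoffel symbols $\Gamma$ of $N$ are $O(|w|)$. In $\cP\zeta$, second derivatives of $w$ occur only in the combination $\Gamma(\p_tw-\Delta_gw)\zeta=O(|du|^2|\zeta|)$. With $\Delta_0$ the flat Laplacian, we therefore have
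\[
|\cP\zeta|\le|(\p_t-\Delta_0)\zeta|+C(1+|du|^2)|\zeta|+C|w||du||d\zeta|+C(X+|z|)\big(|d\zeta|+|z||d^2\zeta|\big).
\]
Write $N_0=|c|+r^2|\omega|+\nu\le CX$. Then
\[
|P+\gamma|\le CN_0+CX\Big(\frac{|z|}r+\frac{|z|^2}{r^2}\Big),\qquad|dP|+r|d^2P|\le\frac{CX}r\Big(1+\frac{|z|}r\Big).
\]
We integrate the four terms against $e^{-|z|/r}$, using Definition \ref{def:controlled}(ii), H\"older's inequality and $X\ge r$. Up to constants, they contribute respectively
\[
\frac{N_0}L+\frac{R_2X}r,\qquad N_0\frac{\lambda^2}{R_1^2}+r^{0.96}X^2,\qquad N_0r^{0.01}+r^{0.96}X^2,\qquad rX^2.
\]
For the third we used $\int_{|z|>R_1}|w||du|e^{-|z|/r}\le Cr^{1.96}X$ and $\int|du||d\ell|\le Cr^{0.01}$. Hence
\begin{equation}\label{source}
\int|\cP\zeta|\,e^{-|z|/r}\le C\cN\quad\text{at each time}.
\end{equation}

By (\ref{xijump}), the jumps increase $|\eta-\zeta|$ by a total amount which is $O(\cN)$ in $\|\cdot\|_r$, and is $O(\nu)(1+|z|/r)^2$ pointwise. The disc $B_{R_2}$ contributes $O(\cN)$ to the left sides of (\ref{lin1}) and (\ref{lin2}).

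By (\ref{kato}), $|\eta-\zeta|$ is bounded by a constant times the solution of the scalar heat equation with these data. Gaussian bounds now give (\ref{lin1}). They also give (\ref{lin2}), since $\int_0^{r^2}\min(R^{-2},s^{-1})\,ds\le2\log(er/R)$.

Suppose that (\ref{lin3}) fails along a sequence with $r\to0$ and $C\to\infty$. By (\ref{lin1}), we have $\cN/\cE\to0$. Rescale to $r=1$, and let $v=(\xi-P-\gamma)/\cE$. The comparison just made shows that, for $t\ge-1/2$,
\[
|v|\le Ce^{|z|}+v',\qquad\sup_t\int v'e^{-|z|}\to0.
\]
On compact sets avoiding $z=0$, we have $\mu=\xi'=0$. By (\ref{conservation}) and the estimates above, $v$ solves a parabolic equation there whose smooth coefficients tend to those of the heat equation. Its right side is the divergence of a term tending to zero in $L^\infty_tL^1_x$, and its jumps have total $L^1$ norm tending to zero.

By Duhamel's formula, a subsequence converges in $L^1_{\rm loc}$ on each time slice, away from $z=0$, to a caloric function $v_\infty$ with $|v_\infty|\le Ce^{|z|}$. The singularity at $z=0$ is removable. The bound on $v$ upgrades the convergence at $t=-\theta^2$ to convergence in $\|\cdot\|_\theta$.

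The second-order parabolic Taylor polynomial of $v_\infty$ at $(0,0)$ has the form (\ref{poly}). It approximates $v_\infty(-\theta^2)$ to within $C\theta^3$ in this norm, with $C$ independent of $\theta$. This is a contradiction if $C\theta^3<\theta^{5/2}$.
\end{proof}

\subsection{Nondegenerate and degenerate collapses}

A \emph{collapsing sequence} consists of admissible flows $u_j$ on $[0,T_j]$, with $T_j\to T>0$, which are $\lambda_j$-collapsed at a fixed point $x_0$, with $\lambda_j\to0$. We assume that the neck values at time $T_j$ converge to a point $y_*\in U_{1/4}$. We also assume that, for the scales $r_k=\theta^kr_0$ and some $\kappa\le1/2$,
\begin{equation}\label{kappa}
\limsup_{j\to\infty}\nu\big((T_j-r_k^2,T_j]\big)\le\kappa r_k^2\qquad(k\ge0).
\end{equation}
The initial scale $r_0$ is small, and may vary with $j$ provided that it has a positive limit. We pass to subsequences freely, and translate $T_j$ to $0$ when convenient.

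For each $j$ and $k$, choose a polynomial (\ref{poly}) minimizing $\|(\xi_j-P)(-r_k^2)\|_{r_k}$. Let $H_k$, $\omega_k$ and $\cE_k$ be the limits as $j\to\infty$ of its coefficients and of the minimum. Let $c_k$ be the limit of its constant term plus $\gamma(0)$, the sum over the jumps in $(-r_k^2,0]$.

If $u_j$ is controlled at scale $r_k$ with bound $X$ for large $j$, then Lemma \ref{lem:linear} gives
\begin{equation}\label{recursion}
\begin{gathered}
\cE_{k+1}\le\theta^{5/2}\cE_k+C\cN_k,\\
|c_{k+1}-c_k|+|H_{k+1}-H_k|_{r_k}+r_k^2|\omega_{k+1}-\omega_k|\le C(\cE_k+\cN_k),
\end{gathered}
\end{equation}
where
\[
\cN_k=\frac{|c_k|+r_k^2|\omega_k|+\kappa r_k^2}{L_k}+r_k^{9/10}X^2,\qquad L_k=\log(1/r_k).
\]

We call the sequence \emph{nondegenerate} if $c_k\ne0$ for large $k$ and, as $k\to\infty$,
\begin{equation}\label{nondeg}
|c_{k+1}-c_k|+\limsup_{j\to\infty}\|\xi_j(-r_k^2)-c_k\|_{r_k}=o(|c_k|).
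\end{equation}
In that case $|c_k|=r_k^{o(1)}$. Otherwise we call it \emph{degenerate}. The next two lemmas use the dominant-mode argument familiar from Merle and Zaag \cite{MZ}.

\begin{lemma}\label{lem:cone}
There are $\eps_*,r_*>0$ as follows. Suppose that, for each $k\ge l$, the flows $u_j$ with $j$ large are controlled at scale $r_k$, with a bound $X$ independent of $k$. Put
\[
W_k=\cE_k+L_k^{-1/2}r_k^2|\omega_k|+r_k^{7/8}X^2+\kappa r_k^2.
\]
If $r_l\le r_*$ and $W_l\le\eps_*|c_l|$, then the sequence is nondegenerate.
\end{lemma}

\begin{proof}
For $r_k$ small, (\ref{recursion}) gives
\begin{equation}\label{Wrec}
W_{k+1}\le\theta^{6/7}W_k+C|c_k|/L_k,\qquad|c_{k+1}-c_k|\le CW_k+C|c_k|/L_k.
\end{equation}
Choose $\eps_*$ small, and then $r_*$. The condition $W_k\le\eps_*|c_k|$ implies $|c_{k+1}|\ge\theta^{1/7}|c_k|$, and hence
\[
\frac{W_{k+1}}{|c_{k+1}|}\le\theta^{5/7}\frac{W_k}{|c_k|}+\frac C{L_k}.
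\]
So the condition persists, $W_k=o(|c_k|)$, and $|c_{k+1}-c_k|=o(|c_k|)$.

The quantity $Y_k=|H_k|_{r_k}+r_k^2|\omega_k|$ satisfies
\begin{equation}\label{Yrec}
Y_{k+1}\le\theta Y_k+C(W_k+|c_k|/L_k).
\end{equation}
It is therefore $o(|c_k|)$ as well, which proves (\ref{nondeg}).
\end{proof}

\begin{lemma}\label{lem:deg}
Choose the coordinates so that $d\phi(0)=0$ and $y_0=y_*$. Suppose that the sequence is degenerate. Then, for each small $r$ and all large $j$,
\begin{equation}\label{degsup}
|\eta_j|\le C(|z|+r)^{4/5}\quad\text{on }B_\rho\times[-r^2,0].
\end{equation}
Moreover, with $\Omega_k=1+|\omega_k|$, we have $|\omega_{k+1}-\omega_k|=o(\Omega_k)$ and
\begin{equation}\label{degexp}
\limsup_{j\to\infty}\big\|\xi_j(0)-H_k-\omega_k|z|^2/4\big\|_{r_k}=o(\Omega_kr_k^2).
\end{equation}
\end{lemma}

\begin{proof}
First take $X=CM$. By Lemma \ref{lem:cone}, we have $|c_k|\le W_k/\eps_*$ for all large $k$. Then (\ref{Wrec}) gives $W_{k+1}\le\theta^{5/6}W_k$. With (\ref{Yrec}), it follows that
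\[
W_k+|c_k|+Y_k\le Cr_k^{5/6}.
\]
Applying (\ref{supbound}) at the scales above $r$ gives (\ref{degsup}).

By (\ref{degsup}) and (\ref{neckvalue}), the flows are controlled at scale $r_k$ with the better bound $X=Cr_k^{4/5}$. The last term of $\cN_k$ becomes $Cr_k^{5/2}$. Put $e_k=\cE_k/r_k^2$ and $x_k=|c_k|/r_k^2$. Then (\ref{recursion}) reads
\begin{gather*}
e_{k+1}\le\tfrac12e_k+o(1)(x_k+\Omega_k),\\
|\theta^2x_{k+1}-x_k|+|\omega_{k+1}-\omega_k|\le C_1e_k+o(1)(x_k+\Omega_k).
\end{gather*}

The quantity $g_k=\Omega_k+4C_1e_k$ satisfies $g_{k+1}\le(1+o(1))g_k+o(1)x_k$. If $x_k\ge2g_k$ for some large $k$, this inequality persists, and $x_{k+1}\ge x_k/(2\theta^2)$ from then on. That contradicts $x_k\le Cr_k^{-6/5}$. Hence $x_k\le2g_k$ eventually, and
\[
e_{k+1}\le\tfrac35e_k+o(\Omega_k),\qquad|\omega_{k+1}-\omega_k|\le Ce_k+o(\Omega_k).
\]

For any small $\eps>0$, the condition $e_k\le\eps\Omega_k$ is preserved for large $k$. While it fails, we have $e_{k+1}\le\frac45e_k$, and this cannot continue forever because $\Omega_k\ge1$. Thus $e_k=o(\Omega_k)$, and so $|\omega_{k+1}-\omega_k|=o(\Omega_k)$.

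Now $|c_{k+1}-c_k|=o(\Omega_kr_k^2)$ and $c_k\to0$. Summing gives $c_k=o(\Omega_kr_k^2)$. Then (\ref{degexp}) is (\ref{lin1}) at $t=0$.
\end{proof}

\section{Motion of the residue}\label{sec:motion}

In this section the flow is controlled at scale $r$ with bound $X=CM$, so the hole has radius $Cr^2$. We fix $0<\eps\le1/100$, and take $r$ small depending on $\eps$.

\subsection{Flux formula}

Put $R_1=r^{2-\eps}$ and $R_2=r^{1+2\eps}$. Let $\varphi_i$ be the rescaling to $R_i\le|z|\le2R_i$ of a fixed smooth radial probability density. Write $\xi_i(t)=\int\varphi_i\xi$.

\begin{lemma}\label{lem:flux}
Let $J=[t',t'']$ be an interval on which Definition \ref{def:controlled}(ii) holds, with $\nu(J)\le r^2$. Then
\begin{equation}\label{flux}
p(t'')-p(t')=\frac{2\pi}{(1-3\eps)L}\int_J(\xi_2-\xi_1)\,dt+O\big(r^\eps|J|+r^{2+4\eps}\big).
\end{equation}
If $|\eta|\le\Lambda$ on $B_r\times J$, where $\Lambda\ge r$, then
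\begin{equation}\label{dissipation}
\int_J\int_{B_{2R_1}}\dd\le C\Lambda^2\big(|J|/L+r^{2+4\eps}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=\big((\varphi_2-\varphi_1)*\log|z|\big)/\log(R_2/R_1)$. This function equals $1$ on $B_{R_1}$ and $0$ off $B_{2R_2}$, and satisfies
\[
\Delta_0\chi=\frac{2\pi(\varphi_2-\varphi_1)}{(1-3\eps)L},\qquad|d\chi|+|z||d^2\chi|\le\frac C{L|z|}.
\]
Test (\ref{conservation}) with $\chi$. The term $\xi'$ drops out, and $\int\chi|\xi|\le CR_2^2$. The conformal factor contributes $O(R_2)$ per unit time, and $f$ contributes at most $C\int|du||d\chi|\le Cr^\eps$. The jumps contribute $O(\nu R_2)$. This proves (\ref{flux}).

For (\ref{dissipation}), test (\ref{bochner}) with $\chi^2$, and use $\int|d\chi|^2\le C/L$. Logarithmic cutoffs are used in a similar way in \cite{HLS}.
\end{proof}

\subsection{Small bubbles cannot persist}

The next lemma is a dynamical relative of Topping's repulsion estimates \cite{Top04a}.

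\begin{lemma}\label{lem:gap}
There is $\eps'>0$, depending on $\eps$, as follows. Let $r\le\eps'$ and $|c|\ge r^{\eps'}$. Suppose that, on an interval $I\subset[-r^2,0]$ of length $\eps r^2$,
\[
a\le r^{2+\eps},\qquad\fint_{B_r\times I}|\xi-c|^2\le\eps'|c|^2.
\]
Then $a$ vanishes at some time in $I$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\eps$. By the maximal inequality, there is $t_*$ in the middle third of $I$ such that the jumps in $I$ within time $\varrho^2$ of $t_*$ cost at most $C\varrho^2$, for all $\varrho$. Fix any point $x$ in the hole. We shall show that $\beta(u(x,t_*))=0$.

Discs are now centered at $x$. For $\varrho\le\varrho_0=\sqrt\eps\,r/4$, let $\cC_\varrho=B_\varrho\times(t_*-\varrho^2,t_*+\varrho^2)$. Let $c_\varrho$ be the mean of $\xi$ on $\cC_\varrho$, put $a_\varrho(t)=\|\beta(u(t))\|_{L^2(B_\varrho)}$, and define
\[
Y_\varrho=\fint_{\cC_\varrho}|\xi-c_\varrho|^2,\qquad A_\varrho=\varrho^{-2}\fint_{|t-t_*|<\varrho^2}a_\varrho\,dt,\qquad D_\varrho=\varrho^{-2}\int_{\cC_\varrho}\dd.
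\]
Consider the condition
\begin{equation}\label{star}
a_{\varrho'}(t)\le4\varrho'^2\quad\text{whenever }\varrho\le\varrho'\le\rho/2\text{ and }|t-t_*|\le\varrho^2.
\end{equation}

\emph{Step 1: consequences of (\ref{star}).} We have $\int_{B_{\varrho'}}|\p_{\bar z}w|\le C\varrho'^2$ at all these scales. By the Cauchy integral formula, the mean oscillation of $w(t)$ on $B_{\varrho'}$ is $O(\varrho'\log(1/\varrho'))$.

On $B_{2\varrho}$, H\"older's inequality gives $\|\mu\|_{L^{8/7}}\le C|Z\cap B_{2\varrho}|^{3/8}\le C\varrho^{3/2}$. The interior $L^{8/7}$ estimate for $\p_{\bar z}$ controls $dw$, and $\int_{Z\cap B_\varrho}|du|\le C\varrho^2$. Hence
\begin{equation}\label{gap1}
\int_{B_\varrho}|du|\le C\varrho^{7/4}.
\end{equation}
By (\ref{weq}), a smooth average of $w$ over $B_\varrho$ varies by $O(\varrho)$ during $|t-t_*|\le\varrho^2$. So there is a constant $y\in\C^n$ such that, at each of these times,
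\begin{equation}\label{gap2}
\fint_{B_\varrho}|w-y|\le\varrho^{3/4}.
\end{equation}
Comparing averages up to scale $r$ shows that $|y|\le3\iota/2$.

\emph{Step 2: Caccioppoli inequality.} Let $\langle\cdot,\cdot\rangle_y$ be the metric at the point of $U_4$ with coordinates $y$. Then $|\eta|^2=|\xi|_y^2+O(|w-y|+1_Z)$. Let $\varphi$ be a space-time cutoff for $\cC_{\varrho/2}\subset\cC_\varrho$.

Test (\ref{bochner}) with $\varphi$, and subtract the result of testing (\ref{conservation}) with $2\varphi\Re\langle c_\varrho,\cdot\rangle_y$. Freeze the conformal factor at $x$. Since $\p_t\varphi+\Delta\varphi$ has integral zero, the main terms combine to
\[
\iint(\p_t\varphi+\Delta\varphi)\,|\xi-c_\varrho|_y^2-2\iint\p_t\varphi\,\Re\langle c_\varrho,\mu\rangle_y.
\]
By (\ref{star})--(\ref{gap2}), all other terms, including the jumps, are $O(\varrho^{11/4})$. Thus
\begin{equation}\label{gap3}
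D_{\varrho/2}\le C\big(Y_\varrho+A_\varrho+\varrho^{1/2}\big).
\end{equation}

\emph{Step 3: decay.} We claim that, for a small fixed $\vartheta$, (\ref{star}) implies
\begin{equation}\label{gap4}
Y_{\vartheta\varrho}\le\vartheta Y_\varrho+C\big(A_\varrho+\varrho^{1/2}\big).
\end{equation}
This follows by caloric approximation, as in \cite{DM}. If the claim fails, there is a sequence with $(A_\varrho+\varrho^{1/2})/Y_\varrho\to0$. Rescale to $\varrho=1$, and let $v$ and $\tilde\mu$ be the rescalings of $(\xi-c_\varrho)/\sqrt{Y_\varrho}$ and $\varrho^0\mu/\sqrt{Y_\varrho}$.

Since $|d\xi|^2\le C\dd$, (\ref{gap3}) bounds $v$ in $L^2_tH^1_x(\cC_{1/2})$. Also $\tilde\mu\to0$ in $L^2_tL^1_x$, because $\fint(a_\varrho/\varrho^2)^2\,dt\le4A_\varrho$. By (\ref{conservation}) and (\ref{gap1}), each spatial mollification of $v+\tilde\mu$ has bounded variation in time. So a subsequence of $v$ converges strongly in $L^2_{\rm loc}$, and the limit is caloric. Its mean square oscillation on $\cC_\vartheta$ is at most $C\vartheta^2<\vartheta$, a contradiction.

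\emph{Step 4: self-improvement.} Let $\alpha=\eps/8$. Suppose that (\ref{star}) holds, and that
\begin{equation}\label{gap5}
Y_\varrho\le\varrho^\alpha,\qquad A_\varrho\le\varrho^{6\alpha/5},\qquad|c_\varrho|\ge\varrho^{\alpha/20}.
\end{equation}
Then $D_{\varrho/2}\le C\varrho^\alpha$. Call a time with $|t-t_*|<\varrho^2/4$ \emph{good} if
\[
\int_{B_{\varrho/2}}\dd+\fint_{B_\varrho}|\xi-c_\varrho|^2\le\varrho^{\alpha/5}.
\]
The remaining times have relative measure at most $C\varrho^{4\alpha/5}$.

By (\ref{star}) and (\ref{gap2}), we have $\beta_0(u)=1$ outside a subset of $B_\varrho$ of relative measure $O(\varrho^{3/4})$. At a good time, the left side of (\ref{capacity}) on $B_{\varrho/2}$ is therefore at least $\varrho^{\alpha/10}/C$. This forces $a_{\varrho/2}\le\varrho^3$.

Between jumps we have $|\p_ta_{\varrho/2}|^2\le C\int_{B_{\varrho/2}}\dd$, and the jumps change $a_{\varrho/2}$ by $O(\varrho^3)$ in total. Hence $a_{\varrho/2}\le C\varrho^{2+\alpha/2}$ for all $|t-t_*|<\varrho^2/4$. Combining this with the bound on the measure of the bad times gives
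\[
A_{\vartheta\varrho}\le C\varrho^{\alpha/2+4\alpha/5}=C\varrho^{13\alpha/10}.
\]
We also have (\ref{gap4}) and $|c_{\vartheta\varrho}-c_\varrho|\le C\sqrt{Y_\varrho}$. It follows that (\ref{star}) and (\ref{gap5}) hold with $\vartheta\varrho$ in place of $\varrho$.

\emph{Step 5: conclusion.} For $\vartheta r^{1+\eps/4}\le\varrho\le\varrho_0$, the hypothesis on $a$ gives (\ref{star}) and $A_\varrho\le Cr^{\eps/2}$. Iterating (\ref{gap4}) from $\varrho_0$ gives, in this range,
\[
Y_\varrho\le C\eps'|c|^2\varrho/\varrho_0+Cr^{\eps/2},\qquad|c_\varrho-c|\le C\sqrt{\eps'}|c|+CLr^{\eps/4}\le|c|/2.
\]
So (\ref{gap5}) holds at the first scale below $r^{1+\eps/4}$, provided $\eps'$ is small. By Step 4, (\ref{star}) and (\ref{gap5}) then hold at all smaller scales. Thus $a_\varrho(t_*)=O(\varrho^2)$ as $\varrho\to0$. Since $u(t_*)$ is continuous, this forces $\beta(u(x,t_*))=0$.
\end{proof}

\subsection{A necessary condition for collapse}

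\begin{prop}\label{prop:motion}
Given $\Lambda$ and $\delta>0$, there is $\eps'>0$ as follows. Let $r\le\eps'$ and $|c|\ge r^{\eps'}$. Suppose that $a>0$ on $[-r^2,0]$, that $a(0)\le r^3$, and that
\[
|\eta|\le\Lambda|c|\ \text{ on }B_r\times[-r^2,0],\qquad\|\xi(-r^2)-c\|_r\le\eps'|c|.
\]
Then
\[
\Big|p(-r^2)+\frac{2\pi r^2}Lc\Big|\le\delta\,\frac{r^2|c|}L.
\]
\end{prop}

\begin{proof}
Here constants depend on $\Lambda$ but not on $\eps$. We choose $\eps$ small depending on $\delta$, and then $\eps'$.

Apply Lemma \ref{lem:linear} with $P=c$, so that $\cN\le C|c|/L$. Since $\log(r/R_2)=2\eps L$, the estimate (\ref{lin2}) gives
\[
|\xi_2(t)-c|\le C\eps|c|\qquad(t\ge-(1-\eps)r^2).
\]
By (\ref{lin1}) and the bound on $\eta$, we also have $\fint_{B_r}|\xi-c|^2\le C(\eps'+1/L)|c|^2$ at each time.

Put $s_0=r^{2+2\eps}$. Let $J\subset[-(1-\eps)r^2,0]$ be an interval with $|J|\ge s_0$ on which $a>s_0$. Then (\ref{capacity}) and (\ref{dissipation}) give
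\[
\fint_J|\xi_1|^2\,dt\le C\log(CR_1/s_0)\frac{|c|^2}L\le C\eps|c|^2.
\]
By (\ref{flux}), the change in $p$ across $J$ is therefore
\begin{equation}\label{law}
\frac{2\pi|J|}L\big(c+O(\sqrt\eps\,|c|)\big).
\end{equation}

We claim that $a>s_0$ on $J_0=[-(1-\eps)r^2,-\eps r^2]$. Suppose instead that $a(t)\le s_0$ for some $t\in J_0$. Consider a maximal subinterval $J$ of $[t,0]$ on which $a>s_0$.

The jumps change $a$ by $O(r^4)$ in total, so $a\le2s_0$ at both ends of $J$. Hence $|p|\le Cs_0$ there, and (\ref{law}) gives $|J|\le Cs_0L/|c|$. By (\ref{dissipation}) and the bound $|\p_ta|^2\le C\int_{B_{2R_1}}\dd$, we have on $J$
\[
a\le C(s_0+|J|)\le r^{2+\eps}.
\]
Thus $a\le r^{2+\eps}$ on all of $[t,0]$. Lemma \ref{lem:gap} now contradicts $a>0$, which proves the claim.

So (\ref{law}) applies to $J_0$. By (\ref{flux}), the two remaining intervals change $p$ by $O(\eps r^2|c|/L)$. Since $|p(0)|\le Cr^3$, the result follows once $C\sqrt\eps\le\delta$.
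\end{proof}

\section{Avoiding the singularities}\label{sec:main}

\subsection{The nondegenerate case}

\begin{prop}\label{prop:A}
Let $u_j$ be a nondegenerate collapsing sequence, with mass at least $m_0/2$ and with costs bounded away from $b$. There is $\sigma_1>0$ as follows. For every $\eps>0$ and infinitely many $j$, there is an admissible flow on $[0,T+\sigma_1]$ which agrees with $u_j$ up to time $T_j-\eps$ and has cost at most $\cost(u_j)+\eps$.
\end{prop}

\begin{proof}
Throughout, $j$ is taken large depending on the other parameters. By (\ref{supbound}) and (\ref{nondeg}), for large $l$ we have $|\eta_j|\le C|c_l|$ on $B_{r_l}\times[T_j-r_l^2,T_j]$. In particular,
\begin{equation}\label{cmonotone}
|c_k|\le C|c_l|\qquad(k\ge l).
\end{equation}
Let $k$ be large, and put $s=r_k^2$ and $t_0=T_j-s$. By (\ref{apositive}) and Proposition \ref{prop:motion},
\begin{equation}\label{p0}
p(t_0)=-\frac{2\pi s}{L_k}\big(c_k+o(|c_k|)\big)\qquad(k\to\infty).
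\end{equation}

Fix a small $\alpha>0$. At time $t_0$, perform the $\gamma$-jump based at $y_*$, with $\gamma=i\alpha c_k$. This costs at most $C\alpha$. It changes $p$ by only $O(s^2)$, as one sees by testing $\p_{\bar z}w$ with a cutoff at radius $Cs$.

Now prolong the flow, at cost at most $1/j$, to a flow $\tilde u_j$ ending at a time $t_0+\tilde s$ with $Q_{1/j}\ge q$. We claim that there is $l_0$, independent of $\alpha$, such that $\tilde s>r_{l_0}^2$ for all large $k$. This proves the proposition, with $\sigma_1=r_{l_0}^2/2$.

Suppose that $\tilde s\le r_{l_0}^2$, and let $l\le k$ be the largest index with $\tilde s\le r_l^2$. By Lemma \ref{lem:scale}, $\tilde u_j$ collapses within distance $Cr_l^2$ of $x_0$. So Definition \ref{def:controlled}(ii) holds on $[t_0,t_0+\tilde s]$ at scale $r_l$, and (\ref{apositive}) applies. By (\ref{supbound}) at scale $r_{l-1}$ and (\ref{cmonotone}), we still have $|\eta|\le C|c_l|$ on $B_{r_l}$ during this interval.

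If $l=k$, then (\ref{flux}), with the parameter there equal to $1/100$, gives
\[
|p(t_0)|\le C|c_k|\big(\tilde s/L_k+s^{1.01}\big).
\]
With (\ref{p0}), this yields $\tilde s\ge s/C$. In every case, then, $\tilde r=\sqrt{\tilde s}$ is comparable to $r_l$.

Apply (\ref{lin1}) to $u_j$ at scale $r_l$, and use (\ref{gammajump}). The state after the jump satisfies
\[
\|\xi(t_0)-\tilde c\|_{\tilde r}=o(|c_l|),\qquad\tilde c=c_l+i\alpha c_k,
\]
as $l\to\infty$, uniformly in $k$ and $\alpha$. By (\ref{cmonotone}), we have $|\tilde c|\ge|c_l|/2\ge|c_k|/C$ for small $\alpha$.

Choose $l_0$ so large that Proposition \ref{prop:motion} applies to $\tilde u_j$ with $\delta=1$. Then
\[
\frac{\tilde s\,|c_k|}{\log(1/\tilde r)}\le C|p(t_0)|\le\frac{Cs|c_k|}{L_k}.
\]
It follows that $\tilde s\le Cs$, so $k-l$ is bounded.

Now let $k\to\infty$. We have $\tilde c=(1+i\alpha)c_k+o(|c_k|)$, and Proposition \ref{prop:motion} applies with $\delta\to0$. It shows that the angle between $-p(t_0)$ and $(1+i\alpha)c_k$ tends to zero. By (\ref{p0}), so does the angle between $-p(t_0)$ and $c_k$. But the angle between $c_k$ and $(1+i\alpha)c_k$ is $\arctan\alpha$, a contradiction.
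\end{proof}

\subsection{The degenerate case}

\begin{prop}\label{prop:B}
Let $u_j$ be a degenerate collapsing sequence, in the coordinates of Lemma \ref{lem:deg}, with mass $m_0$ and costs at most $b/2$. Given $K\ge1$, there is $\sigma>0$ as follows. For all large $j$, the flow $u_j$ has an admissible prolongation to time $T_j+\sigma$, with extra cost at most $\sigma/2K$.
\end{prop}

\begin{proof}
Take $\sigma=r_{k_0}^2$ with $k_0$ large. Choose $\kappa_0>0$, depending on $K$, so that a $\gamma$-jump with $|\gamma|=\kappa_0\sigma$ costs at most $\sigma/4K$. Below, constants may depend on $\kappa_0$, and $o(\cdot)$ refers to $\sigma\to0$.

\emph{Step 1: choice of the jump.} We claim that $\gamma$, with $|\gamma|=\kappa_0\sigma$, can be chosen so that
\begin{equation}\label{choice}
|\gamma+\omega_kr^2|\ge C^{-1}\big(|\gamma|+\Omega_kr_k^2\big)\qquad(k\ge k_0,\ r_{k+1}\le r\le r_k).
\end{equation}
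Note that $r_k^2\le|\gamma|/\kappa_0$. So (\ref{choice}) holds, for any direction of $\gamma$, whenever $|\omega_k|r_k^2<|\gamma|/2$.

If this last inequality fails for some $k\ge k_0$, let $l$ be the largest such index, and take $\gamma$ to be a positive multiple of $\omega_l$. Then $|\omega_l|\ge\kappa_0/2$. By Lemma \ref{lem:deg}, for $k_0\le k\le l$,
\[
\Omega_kr_k^2\ge(2\theta^2)^{k-l}|\gamma|/2.
\]
If $l-k$ exceeds a constant, then $|\omega_k|r^2$ is at least $2|\gamma|$ and is comparable to $\Omega_kr_k^2$, which gives (\ref{choice}). For the remaining $k\le l$, we have $\omega_k=\omega_l+o(|\omega_l|)$. Then $\omega_k$ and $\gamma$ are nearly parallel, and (\ref{choice}) holds again.

\emph{Step 2: a second collapsing sequence.} Choose $k_1>k_0$ with $r_{k_1}^{4/5}\le\sigma^2$. Fix $j$ so large that (\ref{degsup}) holds with $r=r_{k_1}$, and that the bound (\ref{degexp}) holds for $u_j$ for $k_0\le k\le k_1$. We also require $\lambda_j\le r_{k_1+1}^3$, and that the neck value be within $\sigma$ of $y_0$. Perform the $\gamma$-jump based at $y_0$ at time $T_j$.

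For $b'>0$, consider the supremum of the final times of all further prolongations of extra cost less than $b'$. Let $T^\dagger$ be its limit as $b'\to0$. By short-time existence, $T^\dagger>T_j$. It suffices to prove that $T^\dagger>T_j+\sigma$, so suppose otherwise.

There are then prolongations $\tilde u_i$, with extra costs tending to zero, which are $\tilde\lambda_i$-collapsed at times $\tilde T_i\to T^\dagger$, where $\tilde\lambda_i\to0$. By Lemma \ref{lem:scale}(b), they form a collapsing sequence at a point $\tilde x$, with mass $m_0/2$ and $\kappa=0$. We take its initial scale to be $(\tilde T_i-T_j)^{1/2}$, with limit $r=(T^\dagger-T_j)^{1/2}\le\sqrt\sigma$.

We shall show that this sequence is nondegenerate. Proposition \ref{prop:A} then gives prolongations of arbitrarily small extra cost which reach $T^\dagger+\sigma_1$, contrary to the definition of $T^\dagger$.

\emph{Step 3: nondegeneracy.} By (\ref{degsup}) and (\ref{subsol}), the flows $\tilde u_i$ satisfy $|\eta|\le C(|z|+\sqrt\sigma)^{4/5}$ after time $T_j$. By (\ref{neckvalue}), their neck values are within $C\sigma^{0.49}$ of $y_0$. Put $X=C\sigma^{2/5}$. Lemma \ref{lem:scale} gives
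\[
|\tilde x|\le C(r^2X+\lambda_j).
\]
Pass to the coordinate $e^{\phi(\tilde x)}(z-\tilde x)$, noting that $\phi(\tilde x)=O(\sigma^2)$ and $|d\phi(\tilde x)|\le X$. Keep the same chart on $N$. The new sequence is then controlled at all of its scales, with the bound $X$. We check the hypothesis of Lemma \ref{lem:cone} at the initial scale. Note first that $r^{7/8}X^2=o(\sigma)$.

If $r\le r_{k_1+1}$, then $\|\xi\|_r=O(\sigma^2)$ before the jump, by (\ref{degsup}). By (\ref{gammajump}) and Definition \ref{def:controlled}(ii), we have $\|\xi-\gamma\|_r=o(\sigma)$ after it. The hypothesis follows.

Otherwise $r_{k+1}<r\le r_k$ for some $k_0\le k\le k_1$. The change of coordinate alters $H_k+\omega_k|z|^2/4$ by $O(rX^2+\sigma^2)=o(\sigma)$ in $\|\cdot\|_r$. Measure time from $T^\dagger$, so that the jump occurs at $t=-r^2$. By (\ref{degexp}) and (\ref{gammajump}), the state after the jump differs from
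\[
(\gamma+\omega_kr^2)+H_k+\omega_k\big(t+|z|^2/4\big)
\]
by $o(|\gamma|+\Omega_kr_k^2)$ in $\|\cdot\|_r$. The same is then true of its best approximation. By (\ref{choice}), the quantities of Lemma \ref{lem:cone} for the new sequence satisfy $W_0=o(|c_0|)$. So the hypothesis holds in this case as well.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}\label{ss:step}

In the situation of \S\ref{ss:induction}, put $K=\max(2,4t_1/b)$ and
\[
\Theta=\sup\big\{T-K\cost(u):u\text{ is admissible on }[0,T]\big\}.
\]
Then $0<\Theta\le t_1$. Take a maximizing sequence $u_j$. Its costs are eventually at most $t_1/K\le b/4$.

We may prolong $u_j$, at a cost tending to zero, so that it is $\lambda_j$-collapsed with mass $m_0$, where $\lambda_j\to0$. It remains a maximizing sequence. After passing to a subsequence and enlarging $\lambda_j$, we may assume that the point of collapse is fixed.

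Comparing $u_j$ with its restriction to $[0,T_j-s]$ gives
\[
K\nu\big((T_j-s,T_j]\big)\le s+o(1).
\]
So (\ref{kappa}) holds with $\kappa=1/K$, and $u_j$ is a collapsing sequence. Choose coordinates as in Lemma \ref{lem:deg}.

If the sequence is nondegenerate, Proposition \ref{prop:A} gives $\Theta\ge\Theta+\sigma_1-K\eps$ for every $\eps>0$. If it is degenerate, Proposition \ref{prop:B} gives $\Theta\ge\Theta+\sigma/2$. Both are impossible. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

By induction, $\mathbf S(q)$ holds for arbitrarily large $q$, whereas $Q_\lambda\le E^2$. So, from any smooth map and at arbitrarily small cost, a piecewise flow can either reach a prescribed time or make $\sup|\bp u|$ exceed a prescribed bound.

Take $\eps$ so small that $E_{\bp}$ stays below a constant less than $\delta_*$ along every piecewise flow from $u_0$ of cost less than $\eps$. This is possible because $E_\p$ and $E_{\bp}$ are nonincreasing between jumps. It suffices to show that any such flow can be prolonged by one unit of time at arbitrarily small cost.

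If this fails, repeated use of the alternative above produces a single flow on a bounded interval $[0,T)$, with summable jumps, along which $\bp u$ is unbounded. Its energy is bounded, and $\int_0^T\!\int|\T|^2<\infty$. Choose points $(x_i,t_i)$, with $t_i\to T$, such that
\[
\Lambda_i=|\bp u|(x_i,t_i)\ge\tfrac12\sup_{\Si\times[0,t_i]}|\bp u|,\qquad\Lambda_i\to\infty.
\]
Rescale parabolically by $\Lambda_i$ about these points.

For $-2\le t\le0$, the rescaled flows have $|\bp u|\le2$, and their dissipation and jumps tend to zero. By (\ref{Vbound}), they satisfy $(\p_t-\Delta)|\bp u|\le C|\bp u|$ with a uniform constant. Since $|\bp u|(0,0)=1$, there is a fixed radius $R$ such that
\[
\int_{B_R}|\bp u(t)|^2\ge C^{-1}\qquad(-2\le t\le-1).
\]

Choose times in this interval at which the tension tends to zero in $L^2$. By the standard compactness theorem \cite{Struwe}, a subsequence converges in $W^{1,2}_{\rm loc}$, away from finitely many points, to a harmonic map of finite energy. This map extends smoothly to $S^2$ by \cite{SU}. Since $\bp u$ is bounded, the lower bound passes to the limit. We obtain a harmonic sphere with $0<E_{\bp}<\delta_*$, contrary to the definition of $\delta_*$. \qed

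\subsection{Proof of Corollary \ref{cor:sphere}}

Since $E_\p-E_{\bp}=4\pi\deg u$, the hypothesis says that $\min(E_\p,E_{\bp})<4\pi$. After reversing the orientation of $\Si$ if necessary, Theorem \ref{thm:main} applies. Here $SU(2)$ acts by rotations.

Replace each of the finitely many jumps $\Xi$ in a unit time interval by a forcing term $\psi'(t)\Xi$, where $\psi$ increases smoothly from $0$ to $1$ during a short time $s$. During that time, $v=e^{-\psi\Xi}u$ solves a semilinear heat equation whose coefficients are bounded, with all their derivatives in $x$ and $v$, independently of $s$. As $s\to0$, the effect of the forcing therefore converges smoothly to that of the jump.

By continuous dependence on the data, the forced flow exists on the whole unit interval when $s$ is small. Repeat the construction on successive unit intervals, with summable costs. \qed

\subsection{Proof of Proposition \ref{prop:stable}}

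We use the no-neck property to force blowup, in the spirit of \cite{Top04b}. Let $y$ lie on no rational curve, and let $\varphi:S^2\to N$ be nonconstant and holomorphic.

Let $v_i$ equal $y$ outside a disc of radius $1/i$, and be a concentrated copy of $\varphi$ near its center. Join the two parts by a fixed path, parametrized by $\log|z|$ across an annulus whose modulus tends to infinity. Then $E_{\bp}(v_i)\to0$ and $E(v_i)\to E(\varphi)$.

Suppose that, for infinitely many $i$, there is a piecewise flow $u_i$ from $v_i$ on $[0,1]$ of cost at most $1/i$. Since $E_\p-E_{\bp}$ is a homotopy invariant, we have $E(u_i(t))\ge E(\varphi)$. Hence
\[
\int_0^1\!\!\int|\T(u_i)|^2\to0,\qquad\sup_tE_{\bp}(u_i(t))\to0.
\]
In particular, $u_i(t)\to y$ in $L^2$, uniformly in $t$.

Choose times $t_i$ with $\|\T(u_i(t_i))\|_{L^2}\to0$. By Qing and Tian \cite{QT}, a subsequence of $u_i(t_i)$ converges to a bubble tree with no loss of energy and with connected image. Its body is the constant $y$. Its bubbles are holomorphic, and there is at least one. So $y$ lies on a rational curve, a contradiction. We may therefore take $u_0=v_i$ for any large $i$. \qed

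\end{document}
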